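\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{stmaryrd,tikz}
\title{The Smallest Grammar Problem in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs

\newcommand{\G}{\mathcal{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\gd}{g_{\mathsf{dy}}}

\begin{document}
\maketitle

\begin{abstract}
A \emph{two-dimensional straight-line program (SLP)} describes a picture by rules that place two smaller pictures side by side or on top of each other. For strings and for trees of bounded rank, a smallest SLP can be approximated within a logarithmic factor. For pictures only polynomial approximation ratios are known, and the best known hardness factor is a constant close to one.

We show that for every $\varepsilon>0$ it is $\mathsf{NP}$-hard to approximate the size of a smallest SLP for a picture with $N$ cells within a factor of $2^{(\log N)^{1-\varepsilon}}$. This holds over a binary alphabet, and even if the algorithm only has to compete with SLPs of height $\O(\log N)$.

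We also determine the approximability of the most strongly balanced class, the \emph{dyadic} SLPs, in which every rule joins two pictures of equal dimensions. A smallest dyadic SLP can be approximated in polynomial time within a factor of $2^{\O(\sqrt{\log N})}$. This is optimal up to the constant in the exponent, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\O(\log n)})$.
\end{abstract}

\section{Introduction}

A straight-line program (SLP) is a grammar that derives a single object and serves as its compressed representation. For a string of length $N$, two facts explain why this model works well. First, an SLP whose size is within a factor of $\O(\log N)$ of the optimum can be found efficiently \cite{CLL05,Ryt03}. The same holds for trees of bounded rank \cite{JL16}. Second, balance costs little. With a constant factor in size one can achieve height $\O(\log N)$ \cite{GJL21}, and even \emph{contracting} rules, in which every variable on the right-hand side has at most half the length of the left-hand side \cite{Gan21}.

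Much less is known on the side of hardness. Charikar et al.\ proved that approximating a smallest string SLP within $8569/8568$ is $\mathsf{NP}$-hard \cite{CLL05}. Whether a constant ratio can be achieved is still open, see \cite{SB26}.

\subsection{Grammars for pictures}

Images, matrices and tables are naturally compressed by SLPs with two concatenations, a horizontal and a vertical one. These were studied by Berman, Karpinski, Larmore, Plandowski, and Rytter \cite{BKL02}. Recent work compares their size with other measures of repetitiveness \cite{CMR24} and gives data structures for random access \cite{DK26}. Boneh, Gabory, Gawrychowski, and G\'orkiewicz showed that the second fact above fails for pictures: logarithmic height can cost a polynomial factor in size \cite{BGG25}.

This paper is about the first fact, that is, about whether a small SLP can be found at all. From now on $N$ is the number of cells of the picture. Hayashida, Ruan, and Akutsu proved that the exact problem is $\mathsf{NP}$-hard and gave an $\O(N^{2/3})$-approximation for square pictures \cite{HRA12}. Compressing the rows as strings gives the ratio $\O(\sqrt N\log N)$, see \Cref{sec:prelim}. To our knowledge, the only known inapproximability bound is the constant inherited from strings. In particular, a logarithmic ratio had not been excluded.

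\subsection{Main results}

Let $g(P)$ be the size of a smallest SLP for the picture $P$. Our main theorem shows that $g(P)$ is hard to approximate within an almost polynomial factor.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. Given a square picture $P$ over $\{0,1\}$ with $N$ cells and a number $\kappa$, it is $\mathsf{NP}$-hard to distinguish the following cases:
\begin{itemize}
\item $P$ has an SLP of size at most $\kappa$ and height $\O(\log N)$;
\item $g(P)>2^{(\log N)^{1-\varepsilon}}\cdot\kappa$.
\end{itemize}
\end{theorem}

The picture is given explicitly, and the theorem concerns the mere estimation of $g(P)$. For strings, the size of the LZ77 parse is an efficiently computable estimate of $g$ up to a logarithmic factor. Unless $\mathsf P=\mathsf{NP}$, no efficiently computable measure can play this role for pictures. Run-length rules do not change the situation, since they can be eliminated at the cost of a factor $\O(\log N)$.

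By the first case of \Cref{thm:main}, the difficulty does not come from deep derivations. One may therefore ask for a stronger kind of balance. We call an SLP \emph{dyadic} if every concatenation joins two pictures of the same dimensions. Such an SLP is contracting with respect to area. For strings, the smallest dyadic SLP is found by merging equal blocks. For pictures, every block can be halved in two directions, and this choice alone leads to an intermediate threshold. Let $\gd(P)$ be the size of a smallest dyadic SLP for a picture $P$ whose side lengths are powers of two.

\begin{theorem}\label{thm:alg}
Given $P$, one can compute in polynomial time a dyadic SLP for $P$ of size $2^{\O(\sqrt{\log N})}\cdot\gd(P)$.
\end{theorem}

\begin{theorem}\label{thm:dyadic}
There is a constant $\varepsilon>0$ such that $\gd(P)$ cannot be approximated in polynomial time within a factor of $2^{\varepsilon\sqrt{\log N}}$, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\O(\log n)})$.
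\end{theorem}

Unlike \Cref{thm:main}, \Cref{thm:dyadic} uses an unbounded alphabet. None of our results improves the known bounds for strings.

\subsection{Overview of the proofs}

Both lower bounds start from the problem of satisfying a monotone formula of depth three with few true variables \cite{ABMP01,DS04}.

For \Cref{thm:main} we represent every variable by a long \emph{bar}. A bar is expensive to derive, and every new place where it is cut across costs about as much again. For each clause we arrange bars in a pinwheel, the standard configuration that no straight cut can take apart. The pinwheel has one opening for each term of the clause, and a cut through this opening passes exactly through the bars of that term. The picture contains many copies of each pinwheel, in which the bars are shifted. Hence using a variable forces many different cuts in its bar, but these cuts can be shared between all clauses.

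Shifted and interlocked pieces also underlie the lower bound on balancing in \cite{BGG25}. We count variables by charging short patterns to the rules that split them, which is a standard argument for strings \cite{CLL05}.

For \Cref{thm:alg} we let every rule perform about $\sqrt{\log N}$ halvings in one direction. This costs a factor of $2^{\O(\sqrt{\log N})}$ and leaves a sequence of $\O(\sqrt{\log N})$ binary choices. We make these choices by rounding a linear program and lose a factor of two for each. \Cref{thm:dyadic} shows that such losses do accumulate. Its proof builds a disjunction from the fact that a long horizontal cut and a long vertical cut cannot cross, and nests this construction.

\section{Two-dimensional straight-line programs}\label{sec:prelim}

We write $[k]=\{0,\dots,k-1\}$, and logarithms are binary. A \emph{picture} is a nonempty rectangular array of letters. Its rows are numbered from top to bottom and its columns from left to right.

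An \emph{SLP} $\G$ is an acyclic set of rules with one rule for every variable $A$. The rule defines a picture $\val A$ in one of three ways:
\begin{itemize}
\item $\val A$ is a single letter;
\item $\val A$ is $\val B$ placed to the left of $\val{B'}$, where both have the same number of rows;
\item $\val A$ is $\val B$ placed above $\val{B'}$, where both have the same number of columns.
\end{itemize}
The SLP derives the picture of its start variable, and its \emph{size} $|\G|$ is the number of variables. Allowing longer right-hand sides and counting their total length changes the optimum only by a constant factor.

We identify every node of the derivation tree with the rectangle of the picture that it occupies. The \emph{height} of $\G$ is the height of this tree. The \emph{cut} of an inner node is the line segment that separates its two children. We use two simple facts.
\begin{itemize}
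\item For every set of at least two cells, the cut of the lowest node containing the set separates two of these cells.
\item A horizontal cut never crosses a vertical cut. Indeed, either the two nodes are disjoint, or one of them lies on one side of the cut of the other.
\end{itemize}

By repeated doubling, a constant picture with at most $N$ cells has an SLP of size and height $\O(\log N)$. The same holds for every factor of length at most $N$ of a periodic string $(0^k1^k)^\infty$, since it consists of a power of the period and $\O(1)$ runs.

For comparison with \Cref{thm:main}, here is the simple upper bound mentioned above. By symmetry, assume that $P$ has $h\le\sqrt N$ rows. Introducing a variable for every row of every variable shows that the concatenation of the rows of $P$ has a string SLP of size $\O(h\cdot g(P))$. The algorithm of \cite{Ryt03} finds a balanced SLP for this string that is larger by a factor of $\O(\log N)$. From it, each row can be extracted with $\O(\log N)$ new variables. Stacking the rows gives an $\O(\sqrt N\log N)$-approximation.

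\subparagraph{Monotone formulas}
In this paper a \emph{formula} $\varphi$ is a conjunction of \emph{clauses}. A clause is a nonempty disjunction of \emph{terms}, and a term is a nonempty conjunction of Boolean variables. Let $\opt(\varphi)$ be the smallest size of a set of variables that contains some term of every clause. Computing this number is known as the minimum monotone satisfying assignment problem of depth three.

\begin{theorem}[Dinur and Safra \cite{DS04}]\label{thm:ds}
For every $\varepsilon>0$ it is $\mathsf{NP}$-hard, given a formula $\varphi$ and a number $k$, to distinguish $\opt(\varphi)\le k$ from $\opt(\varphi)>2^{(\log|\varphi|)^{1-\varepsilon}}\cdot k$.
\end{theorem}

\section{Hardness for general SLPs}\label{sec:general}

In this section we prove the following reduction.

\begin{proposition}\label{prop:red}
Given a formula $\varphi$, one can compute in polynomial time a number $\mu$ and a square picture $P$ over $\{0,1\}$ with $N$ cells such that
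\begin{enumerate}[(a)]
\item $P$ has an SLP of size $\O(\mu\cdot\opt(\varphi)\cdot\log^2N)$ and height $\O(\log N)$, and
\item $g(P)\ge\mu\cdot\opt(\varphi)/8$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \Cref{thm:main}]
Apply \Cref{prop:red} to the formulas from \Cref{thm:ds} with $\varepsilon/2$ in place of $\varepsilon$. Let $\kappa$ be the size bound from (a) with $k$ in place of $\opt(\varphi)$. In the second case of \Cref{thm:ds} we obtain
\[
g(P)/\kappa=\Omega\bigl(2^{(\log|\varphi|)^{1-\varepsilon/2}}/\log^2N\bigr).
\]
Since $N=|\varphi|^{\O(1)}$, this exceeds $2^{(\log N)^{1-\varepsilon}}$ for all sufficiently large formulas.
\end{proof}

The reduction loses only a polylogarithmic factor. Thus any stronger hardness result for $\opt(\varphi)$, in particular one with a polynomial factor, would carry over to pictures.

Let $\varphi$ have $m$ clauses and the variable set $[n]$, where $n\ge2$. By repeating terms we can assume that every clause has exactly $q$ terms, numbered $1,\dots,q$. We set
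\[
R=n^4,\qquad \ell=12nR,\qquad w=mnqR,\qquad \mu=nw.
\]

\subsection{Tiles and bars}

There will be $n+4$ kinds of bars, identified by \emph{names} $\beta\in[n+4]$. The names in $[n]$ are the variables of $\varphi$. The remaining four names are denoted by $U,V,U',V'$. We call $U'$ and $V'$ \emph{vertical} names and all others \emph{horizontal} names.

\subparagraph{Codewords}
For a name $\beta$ and numbers $c\in[\ell]$ and $i\in[w]$, write the triple $(\beta,c,i)$ as a bit string $x_1\dots x_p$ with three binary fields of fixed widths. Its \emph{codeword} is
\[
u(\beta,c,i)=110\,x_10\,x_20\cdots x_p0 .
\]
All codewords have the same length $b=\O(\log|\varphi|)$. In any concatenation of codewords and zeros, the factor $11$ occurs only at the beginning of a codeword.

\subparagraph{Tiles}
Let $W=bw$ and $C=(n+4)W$. The \emph{tile} $t(\beta,c)$ is the $C\times C$ picture that is zero outside its main diagonal and whose main diagonal reads
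\[
0^{\beta W}\;u(\beta,c,0)\,u(\beta,c,1)\cdots u(\beta,c,w-1)\;0^{C-(\beta+1)W}.
\]
Thus the codewords of different names use different rows and different columns of a tile.

The picture $P$ will be a grid of $C\times C$ squares, each of which is a tile or all-zero. An \emph{occurrence} of a codeword is a sequence of $b$ consecutive cells on a diagonal that spells it. Every diagonal of $P$ is either all-zero or a sequence of main diagonals of squares. Therefore codewords occur in $P$ only where they were placed.

\subparagraph{Bars}
The \emph{bar} $\beta$ is the sequence of tiles $t(\beta,0),t(\beta,1),\dots$, arranged from left to right if $\beta$ is horizontal and from top to bottom if $\beta$ is vertical. The bar of a variable has $4nR$ tiles. Each of the other four bars has $\ell-2R$ tiles.

\begin{lemma}\label{lem:bar}
Every contiguous sequence of tiles in a bar has an SLP of size $\O(W\log N)$ and height $\O(\log N)$.
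\end{lemma}

\begin{proof}
By symmetry, let the bar be horizontal. All rows outside a range of $W$ rows are zero. Fix a row $y$ in this range. Row $y$ of $t(\beta,c)$ is zero except possibly at position $y$. The entry at this position is either independent of $c$ or equal to a fixed bit of $c$.

Hence row $y$ of the sequence is obtained from a constant string, or from a factor of some $(0^k1^k)^\infty$, by replacing each bit $x$ by $0^y\,x\,0^{C-y-1}$. So it has an SLP of size and height $\O(\log N)$. We stack the $W$ rows in a balanced way and add the zero rectangles above and below them.
\end{proof}

\subsection{The pinwheel of a clause}

In this subsection, rows and columns refer to the grid of $C\times C$ squares. For every clause $e$ and all shifts $s\in[n]$ and $r\in[R]$ we define a \emph{gadget} $\Gamma(e,s,r)$, see \Cref{fig:gadget}. Let $H=2R+n+4$. The gadget contains the following bars and is zero elsewhere.
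\begin{itemize}
\item \emph{Horizontal walls $0,\dots,q$.} Wall $k$ consists of a bar $U$ in row $y_k$ that starts in column $k\ell+R$, and a bar $V$ in row $y_k+1$ that starts in column $k\ell+R+r$. Here $y_q=0$, $y_0=H-2$, and $y_k=2$ for all other $k$.
\item \emph{Terms $1,\dots,q$.} For every variable $v$ in term $k$ of $e$ there is a bar $v$ in row $4+v$ that starts in column $k\ell-2R-4Rs$.
\item \emph{Left wall.} There is a bar $U'$ in column $\ell/2$ whose last tile is in row $H-3$, and a bar $V'$ in the next column whose last tile is in row $H-3-r$.
\item \emph{Right wall.} There is a bar $U'$ in column $q\ell+\ell/2$ whose first tile is in row $2$, and a bar $V'$ in the next column whose first tile is in row $2+r$.
\end{itemize}
Wall $k$ lies within the columns $[k\ell,(k+1)\ell)$. The bars of term $k$ stay within distance $4nR=\ell/3$ of column $k\ell$. It follows that all bars are disjoint, and that every column meets at most one bar of each horizontal name. The gadget fits into the square formed by the columns $[0,(q+1)\ell)$ and the rows $[-\ell,q\ell)$.

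\begin{figure}
\centering
\begin{tikzpicture}[yscale=-0.45]
\draw[dashed] (1.4,-0.2) rectangle (10.75,4.45);
\foreach \k/\y in {0/4,1/0.9,2/0.9,3/0}{
  \draw[very thick] (3*\k+0.3,\y)--(3*\k+2.7,\y);
  \draw[very thick] (3*\k+0.45,\y+0.25)--(3*\k+2.85,\y+0.25);}
\draw[very thick] (1.5,-1.2)--(1.5,3.7) (1.65,-1.6)--(1.65,3.3);
\draw[very thick] (10.5,0.55)--(10.5,5.4) (10.65,0.95)--(10.65,5.8);
\foreach \x/\y in {3/1.9,3/2.5,6/2.5,6/3.1,9/1.9,9/3.1}
  \draw[very thick,orange] (\x-0.45,\y)--(\x+0.7,\y);
\foreach \k in {1,2,3}{
  \draw[dotted] (3*\k,-0.8)--(3*\k,5) node[below] {\small term \k};}
\end{tikzpicture}
\caption{The gadget of a clause with three terms, not to scale. Walls are black, the bars of variables are orange, and the core is dashed. A cut along any one dotted line allows the gadget to be taken apart without cutting further bars.}
\label{fig:gadget}
\end{figure}

The \emph{core} of the gadget is the rectangle formed by the rows $[0,H)$ and the columns $[\ell/2,\,q\ell+\ell/2+2)$. It contains the rows of all horizontal bars and the columns of all vertical bars. We say that a row or column \emph{is blocked} if it passes across both bars of some wall. In this case it meets tiles $t(U,c)$ and $t(V,c')$, or tiles $t(U',c)$ and $t(V',c')$, with $|c-c'|=r$.

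\begin{lemma}\label{lem:blocked}
Every row of the core is blocked. If a column of the core is not blocked, then there is a term of $e$ such that, for every variable $v$ in this term, the column meets a tile $t(v,c)$ with $\lfloor c/(4R)\rfloor=s$.
\end{lemma}

\begin{proof}
The vertical bars have $\ell-2R\ge H$ tiles. Hence the left wall blocks the rows $[0,H-2-r)$ and the right wall blocks the rows $[2+r,H)$. These ranges cover $[0,H)$ because $H\ge2r+4$.

Wall $k$ blocks all columns in $[k\ell+2R,\,(k+1)\ell-R)$. So a column of the core that is not blocked lies in $[k\ell-R,\,k\ell+2R)$ for some $1\le k\le q$. It meets every bar of term $k$ in a tile whose index lies in $[4Rs+R,\,4Rs+4R)$.
\end{proof}

We obtain $P$ by placing the $mnR$ gadgets along the main diagonal of a square and filling the rest with zeros. Different gadgets share neither rows nor columns. The side length of $P$ is $mnR(q+1)\ell C$, which is polynomial in $|\varphi|$.

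\subsection{From assignments to SLPs}

\begin{proof}[Proof of \Cref{prop:red}(a)]
Let $X$ be a set of $\opt(\varphi)$ variables that satisfies $\varphi$. Using \Cref{lem:bar} we derive each of the $n+4$ bars. For every $v\in X$ and every $s\in[n]$, we also derive the two parts of bar $v$ obtained by cutting it after its first $4Rs+2R$ tiles. This takes $\O(n\cdot|X|\cdot W\log N)$ variables.

Consider a gadget $\Gamma(e,s,r)$, and choose a term $k$ of $e$ that is contained in $X$. We cut the gadget along the left border of column $k\ell$. This line crosses no wall. It splits each bar of term $k$ into the two parts derived above and crosses no other bar.

The left part contains the left wall and wall $0$, but not the right wall. We cut it above row $H-2$, which separates wall $0$ from the other bars. We cut the upper rectangle to the right of the left wall, which separates the left wall from all remaining bars. Likewise, we cut the right part below row $1$, which separates wall $q$. Then we cut the lower rectangle to the left of the right wall. None of these four cuts crosses a bar.

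Each of the resulting rectangles contains only horizontal bars or only vertical bars, some of them partial. A rectangle with horizontal bars is cut between the rows of its bars and then at the ends of its bars. The vertical case is symmetric. This decomposes the gadget into $\O(nq)$ pieces, each of which is either already derived or all-zero. So the gadget needs $\O(nq\log N)$ further variables.

Finally, we assemble $P$ by recursively halving the list of gadgets, with $\O(\log N)$ variables per gadget for the zero rectangles. The total size is
\[
\O\bigl(n|X|W\log N+mnR\cdot nq\log N\bigr)=\O\bigl(\mu|X|\log^2N\bigr),
\]
since $W=\O(w\log N)$ and $mn^2qR=\mu$. If every sequence of parallel cuts is made in a balanced way, the height is $\O(\log N)$.
\end{proof}

\subsection{From SLPs to assignments}

Let $\G$ be any SLP for $P$. We may assume that all its variables appear in the derivation tree. A variable $A$ \emph{exposes} a codeword $u(\beta,c,i)$ if the codeword has an occurrence in $\val A$ with the following two properties:
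\begin{itemize}
\item the cut given by the rule of $A$ separates two cells of the occurrence;
\item the occurrence lies within the first or last $2C$ columns of $\val A$ if $\beta$ is horizontal, and within the first or last $2C$ rows if $\beta$ is vertical.
\end{itemize}
A tile $t(\beta,c)$ is \emph{paid} if each of its $w$ codewords is exposed by some variable. Let $K$ be the number of distinct paid tiles.

\begin{lemma}\label{lem:count}
We have $|\G|\ge Kw/8$.
\end{lemma}

\begin{proof}
It suffices to show that a variable $A$ exposes at most eight codewords. Fix a node labeled $A$ in the derivation tree. Every codeword exposed by $A$ occurs inside this node, and hence at a position where it was placed. Note that a line splits at most one codeword of any tile.

Suppose that the cut is vertical. Its position within a column of tiles determines the name of every codeword that it splits. This column meets at most one bar of each horizontal name. So the cut splits at most one codeword with a horizontal name. Moreover, the first and last $2C$ rows of the node meet at most six tiles along the cut. Hence $A$ exposes at most six codewords with vertical names.

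If the cut is horizontal, the same argument bounds the number of exposed codewords with horizontal names by six. Every row of tiles meets at most two bars of each vertical name, so the cut splits at most two codewords with vertical names.
\end{proof}

\begin{lemma}\label{lem:witness}
In every gadget, one of the following holds:
\begin{itemize}
\item there is a column of the core in which all tiles of horizontal bars are paid, or
\item there is a row of the core in which all tiles of vertical bars are paid.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the lowest node that contains the core. Its cut runs all the way through the core. Assume that the cut is vertical; the other case is symmetric.

The core is at least three tiles wide. Hence it has a column of tiles that lies entirely on one side of the cut and entirely within distance $2C$ of it. Let $t$ be a tile of a horizontal bar in this column. Then $t$ lies in the core, and therefore in a child $\nu'$ of $\nu$.

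Take any codeword in $t$, and let $\nu''$ be the lowest node containing this occurrence. The cut of $\nu''$ splits the occurrence. Since $\nu''$ is contained in $\nu'$, one of its vertical sides lies between the occurrence and the cut of $\nu$. So the occurrence lies within the first or last $2C$ columns of $\nu''$, and the variable at $\nu''$ exposes the codeword. Thus $t$ is paid.
\end{proof}

\begin{proof}[Proof of \Cref{prop:red}(b)]
By \Cref{lem:count} it suffices to prove $K\ge n\cdot\opt(\varphi)$. This is clear if $K\ge n^2$, so assume $K<n^2$.

There are at most $K^2<R$ numbers of the form $|c-c'|$ where $t(\beta,c)$ and $t(\beta',c')$ are paid tiles. Fix a shift $r\in[R]$ that is not of this form. For $s\in[n]$ let
\[
X_s=\{v\in[n]\mid \text{some tile $t(v,c)$ with $\lfloor c/(4R)\rfloor=s$ is paid}\}.
\]

Let $e$ be any clause, and apply \Cref{lem:witness} to $\Gamma(e,s,r)$. The resulting row or column cannot be blocked, since otherwise it would meet two paid tiles whose indices differ by $r$. By \Cref{lem:blocked} it is therefore a column, and some term of $e$ is contained in $X_s$.

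Hence each of the sets $X_s$ satisfies $\varphi$. Different pairs $(v,s)$ with $v\in X_s$ are witnessed by different paid tiles. We conclude that $K\ge\sum_{s\in[n]}|X_s|\ge n\cdot\opt(\varphi)$.
\end{proof}

\section{Dyadic SLPs}\label{sec:dyadic}

In this section the side lengths of all pictures are powers of two. A \emph{block} is a rectangle obtained from the whole picture by repeated halving. There are at most $4N$ blocks, and every node in the derivation tree of a dyadic SLP is a block. The \emph{content} of a rectangle is the picture inside it.

\subsection{The approximation algorithm}

\begin{proof}[Proof of \Cref{thm:alg}]
Let $N\ge2$ and $s=\lceil\sqrt{\log N}\,\rceil$. A \emph{coarse split} of a block chooses a side of length $a>1$ and divides the block along this side into $\min\{2^s,a\}$ equal parts. A \emph{coarse tree} starts with the whole picture and applies coarse splits until only single cells remain. Its height is at most $h=\lfloor(\log N)/s\rfloor+2$.

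The \emph{cost} of a coarse tree is the number of distinct contents of its blocks. A coarse tree of cost $c$ yields a dyadic SLP of size at most $2^sc$: for every content we choose one block with this content and implement its split by halvings.

\subparagraph{A cheap coarse tree exists}
Take a smallest dyadic SLP. For a block $B$ let $\nu(B)$ be the lowest node of its derivation tree that contains $B$. Starting from the whole picture, we split each block $B$ coarsely with cuts parallel to the cut of $\nu(B)$.

We claim that for every block $B$ in this coarse tree, both sides of $\nu(B)$ are at most $2^s$ times as long as those of $B$. This holds at the root. Suppose that it holds for $B$, and that the cut of $\nu(B)$ is vertical, say. This cut halves $\nu(B)$ and passes through the block $B$. So $B$ and $\nu(B)$ have the same width. Each part $B'$ of $B$ has the height of $B$ and at least a $2^{-s}$ fraction of its width. Since $\nu(B')\subseteq\nu(B)$, the claim holds for $B'$.

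The content of $B$ is determined by the variable at $\nu(B)$ and the position of $B$ inside $\nu(B)$. By the claim there are at most $4^{s+1}$ such positions. Hence the coarse tree has cost at most $4^{s+1}\gd(P)$.

\subparagraph{The linear program}
We introduce a variable $y_{B,\delta}\ge0$ for every block $B$ and each of its at most two coarse splits $\delta$. We also introduce a variable $x_Q$ for every content $Q$ of a block. Let $f_B=1$ if $B$ is the whole picture. Otherwise let $f_B$ be the sum of all $y_{B',\delta}$ such that $B$ is one of the parts of the split $\delta$ of $B'$. We minimize $\sum_Qx_Q$ subject to
\[
\sum_\delta y_{B,\delta}=f_B\ \text{ if $B$ is not a single cell},\qquad
x_Q\ge f_B\ \text{ if $B$ has content $Q$}.
\]
Every coarse tree gives a $0/1$ solution whose value is its cost. So the optimal value is at most $4^{s+1}\gd(P)$.

\subparagraph{Rounding}
We compute an optimal solution and build a coarse tree from the top. In each block $B$ we choose the split $\delta$ that maximizes $y_{B,\delta}$. Every resulting part $B'$ satisfies $f_{B'}\ge y_{B,\delta}\ge f_B/2$. Thus every content $Q$ in the tree has $x_Q\ge2^{-h}$, and the cost of the tree is at most $2^h\sum_Qx_Q$. The resulting SLP has size at most $2^{s+h}4^{s+1}\gd(P)=2^{\O(\sqrt{\log N})}\gd(P)$.
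\end{proof}

\subsection{A matching lower bound}

The proof of \Cref{thm:dyadic} rests on a second reduction, which loses only a constant factor. The price is that $\log N$ now grows with the product of two parameters of the formula.

\begin{proposition}\label{prop:dyadic}
Let $\varphi$ be a formula with $m$ clauses. Suppose that every clause has $2^d$ terms, where $d\ge1$, that every term has two variables, and that every variable occurs in at most $D$ clauses. One can compute in time $N^{\O(1)}$ a number $\mu$ and a picture $P$ with $N$ cells such that $\log N=\O(\log m+d\log(2dD))$ and
\[
\mu\cdot\opt(\varphi)/16\le g(P)\le\gd(P)\le\O(\mu\cdot\opt(\varphi)).
\]
\end{proposition}

Let $\Delta$ be the smallest power of two with $\Delta\ge4(dD)^2$. We index the terms of each clause by the words in $\{\mathsf H,\mathsf V\}^d$.

\subparagraph{Frames}
We first define squares whose cells are red, blue or white. A \emph{frame of level $0$} is a $4\times4$ grid of squares of side $\Delta$. The squares at positions $(1,1)$ and $(2,2)$ are called \emph{slots}. The cells on the main diagonal of a slot are alternately red and blue, and all other cells are white.

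A \emph{frame of level $k\ge1$} is a $\Delta^2\times\Delta^2$ grid of squares, each of which has the size of a frame of level $k-1$. Positions are given as (row, column). For all $1\le i,j<\Delta$,
\begin{itemize}
\item the square at $(i\Delta,\,j\Delta+i)$ is a frame of level $k-1$, called the \emph{$\mathsf H$-child} $(i,j)$;
\item the square at $(i\Delta+j,\,j\Delta)$ is a frame of level $k-1$, called the \emph{$\mathsf V$-child} $(i,j)$;
\item the square at $(i\Delta,\,j\Delta)$ is called the \emph{junction} $(i,j)$.
\end{itemize}
All squares other than the children are white. Two different children share a grid row only if they are $\mathsf H$-children with the same $i$. They share a grid column only if they are $\mathsf V$-children with the same $j$.

A rectangle is \emph{mixed} if it contains a red cell and a blue cell. By induction on the level, no single row or column of cells in a frame is mixed.

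A frame of level $d$ has side $S=4\Delta^{2d+1}$. Each frame of level $0$ inside it is reached by a sequence of $d$ children. The types of these children form a word $\alpha\in\{\mathsf H,\mathsf V\}^d$, and their indices $(i,j)$ form its \emph{address}. There are $(\Delta-1)^{2d}\ge\Delta^{2d}/2$ addresses.

\subparagraph{The picture}
Let $Z=mS^2$ and $\mu=Z^2\Delta^{2d+1}$. For every clause $e$ and every $z=(z_1,z_2)\in[Z]^2$ we fill a frame of level $d$ with letters, and call the result $F(e,z)$. In the frame of level $0$ with word $\alpha$ and address $a$, the two slots are assigned the two variables of term $\alpha$ of $e$. The letters are as follows.
\begin{itemize}
\item A cell in a slot with variable $v$ and address $a$ carries $v$, $a$ and its position in the slot.
\item Every other cell carries $e$ and its position in $F(e,z)$.
\item In addition, red cells carry $z_1$ and blue cells carry $z_2$.
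\end{itemize}
Thus the content of a slot depends only on the triple $(v,a,z)$, and every mixed part of the slot determines this triple.

We place the $mZ^2$ pictures $F(e,z)$ along the diagonal of a square whose side is the next power of two, and fill the rest with one new letter. Then $\log N=\O(\log m+d\log\Delta)$, as required.

\begin{lemma}\label{lem:dy-upper}
We have $\gd(P)=\O(\mu\cdot\opt(\varphi))$.
\end{lemma}

\begin{proof}
The content of an unmixed block in $F(e,z)$ is determined by $e$, its position, and one of $z_1,z_2$. So there are $\O(mS^2Z)=\O(Z^2)$ such contents, and we introduce a variable for each. Their halves are again unmixed.

Let $X$ be a smallest set of variables that satisfies $\varphi$. For all $v\in X$ and all $a$ and $z$, we derive the slot $(v,a,z)$ by halving it down to single rows, which are unmixed. This takes $\O(\mu|X|)$ variables.

To derive $F(e,z)$, choose a term $\alpha$ of $e$ that is contained in $X$. We descend into all children whose types agree with $\alpha$. Suppose that we are in a frame of level $k\ge1$ and that the next letter of $\alpha$ is $\mathsf V$; the other case is symmetric. We halve the frame down to its $\Delta^2$ grid rows. The grid rows that contain $\mathsf H$-children are halved further into single rows of cells. Every other grid row contains at most one child, which we isolate with $\O(\log\Delta)$ halvings before descending into it. At level $0$ we isolate the two slots with $\O(1)$ halvings. These slots have been derived already.

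A frame of level $k\ge1$ needs $\O(\Delta^2\log\Delta+\Delta^{2k})$ new variables, and we visit at most $\Delta^{2(d-k)}$ such frames. Hence $F(e,z)$ needs $\O(\Delta^{2d}(\log\Delta+d))$ variables.

Every clause contains a variable of $X$, so $m\le D|X|$. Moreover, $D(\log\Delta+d)=\O(\Delta)$. Thus all pictures $F(e,z)$ together need $\O(\mu|X|)$ variables. Assembling them into $P$ takes $\O(mZ^2)$ further variables, which is within the same bound.
\end{proof}

\begin{lemma}\label{lem:dy-lower}
We have $g(P)\ge\mu\cdot\opt(\varphi)/16$.
\end{lemma}

\begin{proof}
Fix any SLP $\G$ for $P$. A horizontal cut \emph{traverses} a junction if it runs through its interior from the left side to the right side. For vertical cuts the definition is symmetric.

In every frame of positive level and for every $(i,j)$, we \emph{select} the $\mathsf H$-child $(i,j)$ if no horizontal cut traverses the junction $(i,j)$. Otherwise we select the $\mathsf V$-child $(i,j)$. Since cuts do not cross, in the latter case no vertical cut traverses the junction. Following selected children, we reach exactly one frame of level $0$ for each address in each $F(e,z)$. We call its two slots \emph{selected}.

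Divide the diagonal of every selected slot into $\Delta/2$ \emph{pairs} of consecutive cells. The \emph{node of a pair} is the lowest node that contains it. This node is mixed, and its cut splits the pair.

We claim that different pairs have different nodes. Suppose that one horizontal cut splits two pairs. They lie in the same $F(e,z)$ but in different frames of level $0$, because they use the same rows. In the smallest frame containing both, they must lie in selected $\mathsf H$-children $(i,j)$ and $(i,j')$ with $j<j'$. The junction $(i,j')$ lies between these children, so the cut traverses it. This contradicts the selection of the $\mathsf H$-child $(i,j')$. Vertical cuts are treated symmetrically, and the claim follows.

Call the node of a pair \emph{private} if it is not contained in the slot of the pair. A private node contains a cell of $F(e,z)$ outside all slots, whose letter determines $e$ and its position. Together with the pair, which determines $z$, this shows that the content of the node occurs only once in $P$. Hence private nodes are labeled by pairwise different variables. None of these variables derives a part of a slot.

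Let $X_{a,z}$ be the set of all $v$ such that at least $\Delta/4$ variables of $\G$ derive mixed parts of the slot $(v,a,z)$. The variables counted here are different for different triples. Let $u_{a,z}$ be the number of clauses not satisfied by $X_{a,z}$.

If $e$ is such a clause, then one of the selected slots with address $a$ in $F(e,z)$ has a variable $v\notin X_{a,z}$. Different nodes inside this slot have different contents. So fewer than $\Delta/4$ of its pairs have their nodes inside the slot, and at least $\Delta/4$ of its pairs have private nodes. Altogether,
\[
|\G|\ \ge\ \frac{\Delta}{4}\sum_{a,z}\bigl(|X_{a,z}|+u_{a,z}\bigr).
\]
Each unsatisfied clause can be satisfied by adding two variables. Hence every summand is at least $\opt(\varphi)/2$. There are at least $Z^2\Delta^{2d}/2$ summands, which proves the lemma.
\end{proof}

This completes the proof of \Cref{prop:dyadic}. We apply it to label cover instances, in the following standard form. The two sides are made equal in size by copying vertices before the parallel repetition.

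\begin{theorem}[\cite{ALMSS98,Fei98,Raz98}]\label{thm:lc}
There is a constant $\gamma>0$ with the following property. Given a 3-CNF $\psi$ of size $n$ and a number $k\ge1$, one can compute in time $n^{\O(k)}$ a regular bipartite graph of degree $2^{\O(k)}$, a set of $2^{\O(k)}$ labels, and a nonempty set of allowed label pairs for every edge. If $\psi$ is satisfiable, then some labeling of the vertices is allowed on all edges. Otherwise every labeling is allowed on at most a $2^{-\gamma k}$ fraction of the edges.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:dyadic}]
Apply \Cref{thm:lc} with $k=\lceil\log n\rceil$, and let $p$ be the number of vertices on each side. We define a formula $\varphi$ with one Boolean variable for every combination of a vertex and a label. It has one clause for every edge, whose terms are the allowed label pairs. If $\psi$ is satisfiable, then $\opt(\varphi)\le2p$.

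Conversely, let $X$ satisfy $\varphi$ and write $|X|=2pL$. Fewer than $p/4$ vertices have more than $8L$ labels in $X$. By regularity, they touch at most a quarter of the edges. Choose for every vertex a random label among its labels in $X$. In expectation, this labeling is allowed on at least a $\frac34(8L)^{-2}$ fraction of the edges. So if $\psi$ is unsatisfiable, then $L\ge2^{\gamma k/2}/10$.

After repeating terms, $\varphi$ satisfies the assumptions of \Cref{prop:dyadic} with $d=\O(k)$, $D=2^{\O(k)}$ and $\log m=\O(k^2)$. The resulting picture has $\log N=\O(k^2)$, that is, $N=n^{\O(\log n)}$. The values of $\gd(P)/(\mu p)$ in the two cases differ by a factor of $\Omega(2^{\gamma k/2})$. For a sufficiently small constant $\varepsilon>0$ and large $n$, this exceeds $2^{\varepsilon\sqrt{\log N}}$. An approximation algorithm with this ratio would therefore decide the satisfiability of $\psi$ in time $n^{\O(\log n)}$.
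\end{proof}

For general SLPs a gap remains between \Cref{thm:main} and the ratio $\O(\sqrt N\log N)$. It is open whether the factor $N^\varepsilon$ is $\mathsf{NP}$-hard for some $\varepsilon>0$.

\end{document}
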